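# A zero-field ferrimagnetic Chern insulator at arbitrarily weak interaction in a Lieb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field calculations indicate that ferrimagnetism and Chern topology can coexist in spin-orbit-coupled Lieb lattices. We prove that both can arise spontaneously, with no Zeeman field and at arbitrarily weak on-site repulsion. The model is the half-filled Hubbard model on the Raman Lieb lattice, with one additional shell of explicitly given hoppings. For small spin-flip hopping and every sufficiently small $U>0$, it has two time-reversed ground states below a many-body gap of at least $cU$. Their sublattice moments are antiparallel and unequal, and their Hall conductivities are exactly $\pm e^2/h$. The theorem holds for the full Hamiltonian, without mean-field decoupling or band projection.

---

*Introduction.* A magnet is described by a local order parameter, and a Chern insulator by a quantized response. Both require broken time reversal, so one interaction could produce them together. The Lieb lattice is a natural place to look. Its half-filled Hubbard model is ferrimagnetic for every $U>0$ [1], and signatures of this order have been seen with cold atoms [2]. Lieb's theorem, however, relies on spin-rotation symmetry, which spin-orbit coupling (SOC) removes.

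Chen *et al.* [3] studied a Raman Lieb lattice by dynamical mean-field and Hartree-Fock methods, and found ferrimagnetism together with a nonzero Chern number at weak coupling. They obtain this state in a Zeeman field, which breaks time reversal explicitly and polarizes the flat bands even at $U=0$. Related zero-field phases have been found in mean-field theory [4,5] and on small clusters [6].

Exact polarized ground states are known when a topological flat band is the lowest band [7–9]. For a time-reversed pair of such bands, Neupert *et al.* [8] argued for a gap from single spin flips and exact diagonalization. An isolated, exactly flat Chern band needs hopping of infinite range [10], and finite range is possible only with a band touching [11]. Rigorous weak-coupling theorems [12,13] start from a gapped free Fermi sea, which a half-filled flat band does not provide. Can a short-range Lieb-lattice model be a true zero-field ferrimagnetic Chern insulator for arbitrarily small $U$?

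In this Letter we prove that it can. Compared with Ref. [3], the field is absent, and the symmetry breaking, many-body gap and Hall conductivity are all established rigorously. The price is one extra shell of hoppings.

*Model and method.* Take a torus of $L\times L$ cells, with sites A, B, C at $x$, $x+(\frac12,0)$, $x+(0,\frac12)$. Let $t_0$ and $t_s$ be the nearest-neighbor spin-conserving and spin-flip hoppings. Set $2t_0=1$ and $\eta=t_s/t_0$. The Hamiltonian is

$$H=\sum_{k,\;\alpha=B,C}\big(c^\dagger_{kA}D_\alpha(k)c_{k\alpha}+{\rm h.c.}\big)+U\sum_i(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12),\qquad D_\alpha=\begin{pmatrix}f_\alpha&-\eta\bar g_\alpha\\ \eta g_\alpha&\bar f_\alpha\end{pmatrix}.\tag{1}$$

With $\mathsf c_j=\cos(k_j/2)$ and $\mathsf s_j=\sin(k_j/2)$,

$$\begin{aligned}f_B&=\mathsf c_1+\tfrac i2\mathsf s_1\sin k_2,& g_B&=\mathsf s_1-\mathsf s_1\cos k_2-\tfrac i2\mathsf c_1\sin k_2,\\ f_C&=\mathsf c_2-\tfrac i2\mathsf s_2\sin k_1,& ig_C&=\mathsf s_2-\mathsf s_2\cos k_1+\tfrac i2\mathsf c_2\sin k_1.\end{aligned}\tag{2}$$

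Keeping only the first term of each expression gives the zero-field model of Ref. [3], up to phases of the fermion operators. The other terms connect A to the B and C sites at distance $\sqrt5/2$.

Since $f$ is even and $g$ is odd in $k$, $H$ commutes with the time reversal $\Theta$ given by $\sigma_x$ times complex conjugation. This symmetry reverses both $S^z$ and the Hall conductivity.

We first prove a gap for an effective model in the flat bands. We then connect that model to $H$ by an exact quasi-local unitary. All proofs are in the Supplemental Materials (SM).

*Topology of the flat bands.* The matrix $D=(D_B,D_C)$ satisfies $DD^\dagger=E^2$, where $E^2=|f|^2+\eta^2|g|^2$. The bands are $\pm E(k)$ and $0$, each doubly degenerate. At $\eta=0$, each spin has a critical topological flat band in the sense of Ref. [11], which touches the other bands at $k_*=(\pi,\pi)$. The spin flip $g$ is chosen to remove this touching while hardly mixing the two spins in the flat bands.

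**Proposition 1.** For small $\eta>0$, the projector on the isolated flat bands splits as $P=P_++P_-$. The projectors $P_\pm$ are analytic in $k$, exchanged by $\Theta$, and spin polarized up to $O(\eta)$. Their Chern numbers are $\pm\mathcal C$, with $|\mathcal C|=1$.

The total Chern number is zero, as Ref. [10] requires, and the kinetic energy does not distinguish $P_+$ from $P_-$.

*Interaction-induced Ising order.* Let $\Omega_\pm$ be the states that fill $P_\pm$. In the SM we construct overlapping unit vectors $e_{i\uparrow}$ and $e_{i\downarrow}$, centered on the B and C sites, that span the ranges of $P_+$ and $P_-$. Write $c(\phi)$ for the annihilator of an orbital $\phi$. With $\mu=(i,\sigma)$, define

$$\xi_{i\uparrow}=c(e_{i\uparrow}),\qquad \xi_{i\downarrow}=c^\dagger(e_{i\downarrow}),\qquad N_\mu=\xi^\dagger_\mu\xi_\mu .$$

Each $N_\mu$ equals $1$ on $\Omega_+$ and $0$ on $\Omega_-$. To leading order in $\eta$, the projected interaction is $UF/8$ plus a constant, where

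$$F=\sum_{i\in B,C}X_i^2,\qquad X_i=N_{i\uparrow}-N_{i\downarrow}.\tag{3}$$

This form is familiar from flat-band pairing [14]. Although the $N_\mu$ do not commute, $F$ obeys two basic inequalities of a classical Ising ferromagnet. Let $\Pi$ project on the span of $\Omega_\pm$, and write $\langle r\rangle=1+|r|$.

**Proposition 2.** For small $\eta$ and large $L$, on the flat-band Fock space,

$$\sum_x(N_{\mu+x}-N_{\mu'+x})^2\le C\langle\mu-\mu'\rangle F,\qquad F\ge\kappa(1-\Pi).\tag{4}$$

The constants $C$ and $0<\kappa\le1$ do not depend on $\eta$ or $L$.

The Ising anisotropy comes from the Berry phase of three neighboring orbitals, which is opposite for the two spins.

*Magnetism and topology at zero field.* The bounds (4) are strong enough to control the remaining spin mixing and the coupling to the dispersive bands.

**Theorem.** There are $\eta_0,c>0$ with the following property. For each $0<\eta\le\eta_0$ there is $U_0(\eta)>0$ such that, for every $0<U\le U_0(\eta)$, the Hamiltonian (1) satisfies (a)–(c).

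**(a) Gap.** For large $L$, the two lowest levels on the whole Fock space are half filled. Their splitting is $O(L^{-\infty})$, that is, smaller than every power of $1/L$. All other levels lie at least $cU$ higher. The doublet has an orthonormal basis $\Psi_+$, $\Psi_-=\Theta\Psi_+$.

**(b) Spontaneous ferrimagnetism.** Every state in the doublet has $L^{-4}\langle(\sum_iS^z_i)^2\rangle\ge\frac14-O(\eta)$. Any thermodynamic limit point $\omega_\pm$ of $\Psi_\pm$ has

$$\omega_\pm(S^z_B),\ \omega_\pm(S^z_C)=\pm\tfrac14+O(\eta),\qquad \omega_\pm(S^z_A)=\mp\frac U{16}\Big[\int\frac{d^2k}{(2\pi)^2|f|}+O(\eta)\Big].\tag{5}$$

**(c) Quantized Hall response.** The states $\omega_\pm$ are gapped ground states with Hall conductivity $\pm\mathcal C\,e^2/h$.

The hoppings stay fixed as $U\to0$, so there is no critical interaction strength. The net moment per cell is close to Lieb's value $1/2$, and its sign fixes the sign of the Hall response.

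*Experimental considerations.* The phase survives small departures from (1). Let $V'$ be any finite-range term that preserves translations, particle number and $\Theta$. The theorem also holds for $H+\lambda UV'$ when $|\lambda|$ and $U$ are small enough, depending on $\eta$ and $V'$. This covers a chemical potential, sublattice offsets, hopping errors and short-range interactions.

A realization would require second-shell spin-conserving hoppings of modulus $t_0/4$, and second-shell spin flips of order $t_s$. We do not propose a laser scheme for these, and we have not evaluated $\eta_0$ or $U_0$.

*Conclusion.* On-site repulsion alone turns an explicit short-range, time-reversal-symmetric Lieb lattice into a gapped ferrimagnetic Chern insulator, however weak the repulsion is. Our proof does not decide the zero-field order of the strictly nearest-neighbor model of Ref. [3], or the behavior at large $U$.

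**References**

[1] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).
[2] M. Lebrat *et al.*, arXiv:2404.17555.
[3] L. Chen, B.-B. Wang, J. Yuan, L. Zhang, J. Han, and Y. Li, arXiv:2507.00291.
[4] A. Zhao and S.-Q. Shen, arXiv:1202.5747.
[5] R. Soni *et al.*, Phys. Rev. B **104**, 235115 (2021).
[6] B.-Q. Wang, C. Shao, T. Tohyama, H.-G. Luo, and H. Lu, arXiv:2604.22329.
[7] H. Katsura, I. Maruyama, A. Tanaka, and H. Tasaki, arXiv:0907.4564.
[8] T. Neupert, L. Santos, S. Ryu, C. Chamon, and C. Mudry, Phys. Rev. Lett. **108**, 046806 (2012).
[9] M. Gonçalves *et al.*, arXiv:2610.10706.
[10] L. Chen, T. Mazaheri, A. Seidel, and X. Tang, J. Phys. A **47**, 152001 (2014).
[11] Y.-Q. Li, Y.-J. Wang, P.-H. Lin, B. Wang, and Z.-D. Song, arXiv:2603.12258; see also J. Dubail and N. Read, Phys. Rev. B **92**, 205307 (2015).
[12] M. B. Hastings, J. Math. Phys. **60**, 042201 (2019).
[13] A. Giuliani, V. Mastropietro, and M. Porta, Commun. Math. Phys. **349**, 1107 (2017).
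[14] M. Tovmasyan, S. Peotta, P. Törmä, and S. D. Huber, Phys. Rev. B **94**, 245149 (2016).
[15] T. Matsuta, T. Koma, and S. Nakamura, Ann. Henri Poincaré **18**, 519 (2017).
[16] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele, R. Sims, and A. Young, arXiv:1705.08553.
[17] S. Bravyi and M. B. Hastings, Commun. Math. Phys. **307**, 609 (2011); B. Nachtergaele, R. Sims, and A. Young, arXiv:2010.15337.
[18] S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. **326**, 2793 (2011).
[19] M. Wesle, G. Marcelli, T. Miyao, D. Monaco, and S. Teufel, arXiv:2411.06967; A. Kapustin and N. Sopenko, arXiv:2006.14151.
[20] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

---

# Supplemental Materials

**Contents**

I. Flat-band projectors
II. Effective model in the flat bands
III. Locality estimates
IV. Stability of the ordered doublet
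V. Dispersive bands and the many-body gap
VI. Magnetic order parameters
VII. Topological invariant

We choose $\eta$ small, then $U$ small, then $L$ large. Constants $C$ do not depend on these three parameters unless stated. Errors $O(L^{-\infty})$ are taken at fixed $\eta$ and $U$. Distances are measured between cells in the maximum norm, and $\int$ without a variable is the Brillouin-zone average.

## I. Flat-band projectors

### A. Explicit form

Put $u=\mathsf s_1\mathsf s_2$ and $w=\mathsf c_1\mathsf c_2$. As row vectors,

$$f=(\mathsf c_1+iu\mathsf c_2,\ \mathsf c_2-iu\mathsf c_1),\qquad g=\big(\mathsf s_2(2u-iw),\ -i\mathsf s_1(2u+iw)\big).$$

Expanding gives

$$|f|^2=(1+u^2)(\mathsf c_1^2+\mathsf c_2^2),\qquad f_Bg_C-f_Cg_B=w^2(\mathsf s_1\mathsf c_2+i\mathsf s_2\mathsf c_1).\tag{S1}$$

Thus $f$ vanishes only at $k_*$, where $g\ne0$. So $E$ is comparable to $\varrho=|k-k_*|+\eta$. The determinant in (S1) vanishes to fifth order at $k_*$, which is the reason for the choice (2).

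Let $M$ be the matrix with rows $f$ and $\eta g$, and let $\epsilon=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The spin-up columns of $D$ form $M$, and the spin-down columns form $\epsilon\bar M$. The projector $P$ vanishes on A. On B and C it equals $1-D^\dagger D/E^2$, or in spin blocks

$$P=\begin{pmatrix}G&-\bar\theta\epsilon\\ \theta\epsilon&\bar G\end{pmatrix},\qquad G=1-\frac{M^\dagger M}{E^2},\qquad\theta=\frac{\det M}{E^2}.\tag{S2}$$

The matrix $G$ is even in $k$, with trace $1$ and determinant $|\theta|^2$.

### B. Decay, uniformly in $\eta$

Define two classes of functions of $k$ by the bounds

$$\mathcal S:\ |\partial^\alpha\phi|\le C_\alpha\varrho^{-(|\alpha|-4)_+},\qquad \mathcal S':\ |\partial^\alpha\phi|\le C_\alpha\,\eta\,\varrho^{-(|\alpha|-3)_+}.$$

By the product and chain rules, $\mathcal S$ is closed under products and smooth functions, and $\mathcal S'$ is an ideal in $\mathcal S$.

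Say that $\phi$ has order $j$ if $|\partial^\alpha\phi|\le C_\alpha\varrho^{j-|\alpha|}$ for all $\alpha$. Then $E^{-2}$ has order $-2$, and (S1) gives $\theta\in\mathcal S'$.

Near $k_*$, write $f=\beta g+f^\perp$ with $f^\perp\perp g$. The coefficient $\beta$ has order 1, and $f^\perp$ has order 5 by (S1). So $M^\dagger M-E^2g^\dagger g/|g|^2$ has order 6. Thus $G$ differs from the smooth matrix $1-g^\dagger g/|g|^2$ by a term of order 4, and $G\in\mathcal S$.

For every $N$, the real-space kernels obey

$$|\phi(r)|\le C_N\langle r\rangle^{-6}\langle\eta r\rangle^{-N}\quad(\mathcal S),\qquad |\phi(r)|\le C_N\,\eta\langle r\rangle^{-5}\langle\eta r\rangle^{-N}\quad(\mathcal S').\tag{S3}$$

Indeed, five derivatives of $\phi\in\mathcal S$ give a function of order $-1$. Split it smoothly at $|k-k_*|\sim1/|r|$. Bound the inner part directly, and integrate the outer part by parts twice. The resulting Fourier coefficient is $O(1/|r|)$. For $|r|>1/\eta$, integrating $\phi$ by parts $m\ge7$ times gives $C|r|^{-m}\eta^{6-m}$. For $\mathcal S'$, use one derivative fewer. Periodization preserves (S3) on the torus.

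### C. Proof of Proposition 1

Define the rank-one projector $Q$ and the unitary $Y$ by

$$Q=\tfrac12+\frac{G-\frac12}{\sqrt{1-4|\theta|^2}},\qquad P^0=Q\oplus\bar Q,\qquad Y=\big[PP^0+(1-P)(1-P^0)\big]\big[1-(P-P^0)^2\big]^{-1/2}.$$

Both $P-P^0$ and $Y-1$ lie in $\mathcal S'$. This Kato–Nagy unitary commutes with $\Theta$ and satisfies $YP^0Y^\dagger=P$. Set

$$P_+=Y(Q\oplus0)Y^\dagger,\qquad P_-=Y(0\oplus\bar Q)Y^\dagger,\qquad e_{i\sigma}=\sqrt2\,YP^0|i\sigma\rangle .$$

The exchange $k_1\leftrightarrow k_2$ swaps the diagonal entries of $G$, and those of $Q$. Hence $G_{ii}=Q_{ii}=\frac12$ in real space. The $e_{i\sigma}$ are therefore unit vectors, and

$$\sum_i|e_{i\uparrow}\rangle\langle e_{i\uparrow}|=2P_+,\qquad \sum_i|e_{i\downarrow}\rangle\langle e_{i\downarrow}|=2P_-.\tag{S4}$$

By Sec. I B, $Q$ converges uniformly as $\eta\to0$ to the continuous projector $Q_0=1-f^\dagger f/|f|^2$. Its Chern number is, up to sign, the degree of the map $f_B/f_C$ to the Riemann sphere, made periodic by the factor $e^{i(k_1-k_2)/2}$. The ratio $f_B/f_C$ tends to $i$ at $k_*$. Its only zero is at $(\pi,0)$, and this zero is nondegenerate. So $|\mathcal C|=1$. ∎

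### D. Berry phase of a triangle

With $p=(1-u^2)/|f|^2>0$,

$$(Q_0)_{BB}=\tfrac12-\tfrac p2(\mathsf c_1^2-\mathsf c_2^2),\qquad (Q_0)_{BC}=-pw+\frac{iu}{1+u^2}.$$

Each nearest B–C pair lies in a triangle $1,2,3$, where 2 is the C site and 1, 3 are B sites separated by $(\pm1,0)$. Fourier transformation gives

$$(Q_0)_{12}=(Q_0)_{23}=-\int pw^2\pm i\int\frac{u^2}{1+u^2},\qquad (Q_0)_{31}=-\tfrac12\int p\,(\mathsf c_1^2-\mathsf c_2^2)^2 .$$

All three integrals are positive. For small $\eta$ and large $L$, therefore,

$$|{\rm Im}\,Q_{12}Q_{23}Q_{31}|\ge1/C.\tag{S5}$$

## II. Effective model in the flat bands

This section proves Proposition 2. Write $\|\psi\|_F^2=\langle\psi,F\psi\rangle=\sum_i\|X_i\psi\|^2$. Let $N_x$ denote $N_\mu$ for the spin-up B orbital of cell $x$.

### A. Neighboring orbitals

Both spins satisfy $\{\xi_{i\sigma},\xi^\dagger_{j\sigma}\}=2Q_{ij}$. They are thus two fermion flavors over one orbital space, with vectors $e_i=\sqrt2Q|i\rangle$. The state $\Omega_-$ is their vacuum, and $\Omega_+$ is completely filled.

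Let $(y,y')$ denote the second quantization of $y$ in the first flavor plus that of $y'$ in the second. Then $X_j=(q_j,-q_j)$ with $q_j=|e_j\rangle\langle e_j|$.

Let $\mathfrak g$ be the complex Lie algebra generated by $X_1,X_2,X_3$ for a triangle of Sec. I D. The map $[X_1,\cdot\,]$ has eigenvalues $0,\pm1$, so $\mathfrak g$ contains the eigencomponents of each $X_j$. The $+1$ component is $\Xi(\phi_j)$, where

$$\Xi(\phi)=\big(|e_1\rangle\langle\phi|,\,-|\phi\rangle\langle e_1|\big),\qquad\phi_j=(1-q_1)q_je_1 .$$

We have ${\rm Im}\langle\phi_2,\phi_3\rangle=8\,{\rm Im}\,Q_{12}Q_{23}Q_{31}$. By (S5), this quantity and $\|\phi_2\|$ are bounded away from zero.

Let $\pi$ project on $\phi_2$, and put $b=|\langle e_1,e_2\rangle|^2$, so that $\|\phi_2\|^2=b(1-b)$. The $0$ component of $X_2$ is $bX_1+(1-b)(\pi,-\pi)$. Hence $\mathfrak g$ contains

$$[\Xi(\phi_3),(\pi,-\pi)]=\Xi(z\phi_2),\qquad z=\langle\phi_2,\phi_3\rangle/\|\phi_2\|^2 .$$

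It therefore contains

$$z\,\Xi(\phi_2)-\Xi(z\phi_2)=2i\,{\rm Im}z\ \big(|e_1\rangle\langle\phi_2|,\,0\big).$$

This element and its adjoint generate $(y,0)$ for every traceless $y$ on the span of $e_1,e_2$. In particular, $N_{1\uparrow}-N_{2\uparrow}$ is a polynomial in $X_1,X_2,X_3$ with no constant term, and with bounded degree and coefficients. So

$$\|(N_{1\uparrow}-N_{2\uparrow})\psi\|\le C\sum_{j=1}^3\|X_j\psi\|.$$

Nearest B–C bonds connect all B and C sites, and $X_i$ relates the two spins. Telescoping along a path gives

$$\sum_x\|(N_{\mu+x}-N_{\mu'+x})\psi\|^2\le C\langle\mu-\mu'\rangle^2\|\psi\|_F^2.\tag{S6}$$

### B. Commuting Ising variables

Since $\xi_\mu(1-N_\mu)=\xi_\mu^\dagger N_\mu=0$,

$$\xi_{\mu'}(1-N_\mu)=\xi_{\mu'}(N_{\mu'}-N_\mu),\qquad \xi^\dagger_{\mu'}N_\mu=\xi^\dagger_{\mu'}(N_\mu-N_{\mu'}).\tag{S7}$$

Let $I$ be a maximal set of orbitals at mutual distance at least $\ell$, and let $\mathsf G$ be its Gram matrix. By (S3), the off-diagonal entries of $\mathsf G$ are bounded by $a(r)=C\langle r\rangle^{-6}1_{|r|\ge\ell}$. Fix $\ell$ so that $\sum_r\langle r\rangle a(r)\le\frac12$.

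Then $\|\mathsf G\|\le\frac32$. The entries of $\mathsf G^{-1/2}$ are bounded by the convolution series $\sum_{n\ge0}a^{*n}$, whose sum against $\langle r\rangle$ is at most 2.

The modes $\tilde\xi=\mathsf G^{-1/2}\xi$ are orthonormal, so their occupations $\tilde n_\mu$ commute. By (S7),

$$\|(\tilde n_\mu-N_\mu)\psi\|\le\|\tilde\xi_\mu(1-N_\mu)\psi\|+\|\tilde\xi_\mu^\dagger N_\mu\psi\|\le2\sum_{\mu'}|(\mathsf G^{-1/2})_{\mu\mu'}|\,\|(N_{\mu'}-N_\mu)\psi\|.$$

For each cell $x$, let $m_x=\tilde n_\mu$ for a nearest $\mu\in I$. By maximality, $\mu$ lies within distance $\ell$ of $x$. Minkowski's inequality and (S6) now give

$$\sum_x\|(m_x-N_x)\psi\|^2+\sum_{|x-y|=1}\|(m_x-m_y)\psi\|^2\le C\|\psi\|_F^2.\tag{S8}$$

For commuting projectors, $(m_x-m_y)^2$ is at most the sum of the squared differences along a path from $x$ to $y$. Together with (S8), and (S6) within a cell, this proves the first bound in (4).

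### C. The gap

Let $\psi\perp\Omega_\pm$, and put $\phi=(1-N_0)\psi$. Let $\Lambda_I$ project on the states where all $\tilde n_\mu$, $\mu\in I$, vanish.

Every configuration in the range of the projector $1-m_0-\Lambda_I$ has two neighboring cells with $m_x\ne m_y$. So (S8) gives $\|\phi-\Lambda_I\psi\|\le C\|\psi\|_F$. It follows that $\|(1-\Lambda_I)\phi\|\le C\|\psi\|_F$.

By (S4), $\mathcal M=\frac12\sum_\mu N_\mu$ is the total number of $\xi$ fermions. On the subspace $\mathcal M\ge1$,

$$1-\Lambda_I\ \ge\ \mathcal M^{-1}\sum_{\mu\in I}\tilde n_\mu\ \ge\ \tfrac23\,\mathcal M^{-1}\sum_{\mu\in I}N_\mu .$$

By greedy coloring, a bounded number of sets $I$ covers all orbitals. Summing over them gives $\sum_I(1-\Lambda_I)\ge\frac43$ on this subspace.

Since $\phi\perp\Omega_-$, we get $\|\phi\|\le C\|\psi\|_F$. Exchanging $\xi$ and $\xi^\dagger$ gives the same bound for $N_0\psi$. This proves the second bound in (4). ∎

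## III. Locality estimates

For an even operator $O$ centered at $x$, let $\mathbb E_rO$ be its average under conjugation by the group generated by the Majorana operators farther than $r$ from $x$. This average is supported within distance $r$ of $x$. Define

$$\mathrm t_r(O)=\|O-\mathbb E_rO\|,\qquad\|O\|_\nu=\|O\|+\sup_r\langle r\rangle^\nu\mathrm t_r(O).$$

A *potential* is a sum $V=\sum_xV_x$ of translates of a Hermitian, number-conserving operator $V_0$. We require each norm $\|V\|_\nu:=\|V_0\|_\nu$ to be bounded uniformly in $L$. The potential is *symmetric* if $V_0$ commutes with $\Theta$.

For a possibly time-dependent Hamiltonian $\sum_Zh_Z$, with $h_Z$ even and supported on the set of cells $Z$, put

$$J_\nu=\sup_{t,y}\sum_{Z\ni y}\langle{\rm diam}\,Z\rangle^\nu\|h_Z\|.$$

Splitting each $V_x$ into terms $(\mathbb E_{2r}-\mathbb E_r)V_x$ with dyadic $r$ shows that

$$J_\nu(V)\le C\|V\|_{\nu_1}\qquad\text{for }\nu_1>\nu+2.\tag{S9}$$

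### A. Propagation

**Lemma 1.** Let $\nu\ge3$ and $\nu'=50\nu/49$. The Heisenberg evolution satisfies

$$\|\tau_t(O)\|_\nu\le C\langle t\rangle^{50\nu}\big(\|O\|_\nu+J_{\nu'}\|O\|_3\big),$$

where $C$ depends only on $\nu$ and an upper bound for $J_{9/4}$.

*Proof.* We truncate the range, as in Ref. [15]. Let $\Sigma$ be the supremum of $\sum_\chi\|[\chi,\tau(O)]\|$ over evolutions $\tau$ between two times in $[0,t]$. The sum runs over all Majorana operators $\chi$. For even $O'$, averaging over the Majorana operators in $Z$ one at a time shows that

$$\|[h_Z,O']\|\le\|h_Z\|\sum_{\chi\in Z}\|[\chi,O']\|.$$

Drop all terms of diameter above $\rho=r^{49/50}$. By Duhamel's formula, this changes $\tau(O)$ by at most $|t|J_b\,\rho^{-b}\Sigma$, for any $b>0$.

The truncated evolution $\tau^\rho$ obeys the Lieb–Robinson bound [16]

$$\|[\tau^\rho(O_1),O_2]\|\le2\|O_1\|\|O_2\|\,|{\rm supp}\,O_1|\,e^{CJ_{9/4}|t|-d/\rho},$$

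where $O_1$ is even and $d>0$ is the distance between the supports. Taking $O_1=\mathbb E_{r/2}O$, we obtain

$$\mathrm t_r(\tau(O))\le2\,\mathrm t_{r/2}(O)+Cr^2\|O\|e^{C|t|-r^{1/50}/2}+2|t|J_b\,r^{-49b/50}\Sigma.\tag{S10}$$

Let $R=(C'\langle t\rangle)^{50}$ with $C'$ large. For $r\ge R$, the exponent in (S10) is at most $-r^{1/50}/4$. Also

$$\Sigma\le CR^2\|O\|+C\sup_\tau\sum_{r\ge R}r\,\mathrm t_r(\tau(O)).$$

Inserting (S10) with $b=9/4$ gives $\Sigma\le CR^2\|O\|_3+C|t|R^{-1/5}\Sigma$. The last coefficient is below $\frac12$, so $\Sigma\le CR^2\|O\|_3$.

Now use (S10) with $b=\nu'$ for $r\ge R$, and $\mathrm t_r\le2\|O\|$ for $r<R$. ∎

### B. A relative bound

We now extend $\Omega_\pm$ and $\Pi$ to the full Fock space by filling a background projector $P_b$. We use two choices: $P_b=0$, and the projector $P_{\rm low}$ on the lower bands.

Let $\mathcal N$ count the dispersive-band particles and holes relative to this background. Put $\mathbb F=F+\mathcal N$. By (4), $\mathbb F\ge\kappa(1-\Pi)$.

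**Lemma 2.** Let $O_x$ be even, Hermitian and centered at $x$, with $O_x\Omega_\pm=0$ and $\|O_x\|_{13/4}\le1$. Then $\sum_x|O_x|\le C\,\mathbb F$. The constant may depend on $\eta$ if $P_b=P_{\rm low}$, but not if $P_b=0$.

*Proof.* Let $\mathsf P=P_b+P_-$. Adapting the doubling trick of Ref. [12], add a second copy of the lattice in the state $\Omega'$ that fills $1-\mathsf P$.

The unitary that swaps the two copies on the range of $1-\mathsf P$ maps $\Omega_-\otimes\Omega'$ to a product state, with the first copy full and the second empty. Its one-body generator is $\frac\pi2(1-\mathsf P)\otimes(1-\text{swap})$. For $P_b=0$ this generator lies in $\mathcal S$. For $P_b=P_{\rm low}$ it is analytic at fixed $\eta$. By Lemma 1, the conjugate $O_x'$ of $O_x$ under this unitary has $\|O_x'\|_{13/4}\le C$.

Pull back the on-site annihilators of the product state, and call them $\zeta_y$, suppressing internal indices. Let $\Lambda_{x,r}$ project on the common kernel of the $\zeta_y$ with $|y-x|\le r$. Since $O_x'$ annihilates the product state,

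$$\big\||O_x|^{1/2}\Lambda_{x,r}\big\|^2\le\|O_x\Lambda_{x,r}\|\le2\,\mathrm t_r(O_x')\le C\langle r\rangle^{-13/4}.$$

Telescoping over these nested projectors gives, for every vector $\Phi$,

$$\big\||O_x|^{1/2}\Phi\big\|\le C\sum_{r=1,2,4,\dots}r^{-13/8}\Big(\sum_{|y-x|\le r}\|\zeta_y\Phi\|^2\Big)^{1/2}.\tag{S11}$$

Take $\Phi_x=(1-N_x)\psi\otimes\Omega'$. The second-copy part of $\zeta_y$ annihilates $\Omega'$. Its first-copy part is $c((1-\mathsf P)|y\rangle)$ or $c^\dagger(\mathsf P|y\rangle)$. By (S3) and (S4), this part has the form

$$d_y+\sum_\mu a_{y\mu}\xi_\mu,\qquad|a_{y\mu}|\le C\langle y-\mu\rangle^{-6},\qquad\sum_yd_y^\dagger d_y=\mathcal N.$$

The operator $d_y$ acts on the dispersive bands and commutes with $N_x$. For the other terms, use (S7), Minkowski's inequality and the first bound in (4). The result is

$$\sum_x\|\zeta_{x+y}\Phi_x\|^2\le C\langle y\rangle\,\langle\psi,\mathbb F\psi\rangle .$$

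Summing over $|y|\le r$ gives $Cr^3\langle\psi,\mathbb F\psi\rangle$. Since $13/8>3/2$, (S11) yields

$$\sum_x\big\||O_x|^{1/2}(1-N_x)\psi\big\|^2\le C\langle\psi,\mathbb F\psi\rangle .$$

The same argument with $\Omega_+$ controls $N_x\psi$. Adding the two bounds proves the lemma. ∎

## IV. Stability of the ordered doublet

Call $H_0$ *$\gamma$-ordered* if, for some number $\mathcal E$,

$$[H_0,\Pi]=0,\qquad\|(H_0-\mathcal E)\Pi\|=O(L^{-\infty}),\qquad H_0\ge\mathcal E+\gamma\mathbb F-O(L^{-\infty}).$$

Its two lowest levels then span the range of $\Pi$, below a gap of at least $\kappa\gamma-O(L^{-\infty})$.

Quasi-local operators barely connect $\Omega_+$ and $\Omega_-$. If $O$ is even and $y$ is antipodal to its center, then at fixed $\eta$

$$|\langle\Omega_+,O\Omega_-\rangle|=|\langle\Omega_+,[N_y,O]\Omega_-\rangle|\le C_{\nu,\eta}L^{-\nu}\|O\|_\nu .\tag{S12}$$

**Lemma 3.** Let $H_0$ and $V$ be symmetric potentials, and let $H_0$ be $\gamma$-ordered with $0<\gamma\le1$. Let $J_\nu$ refer to $H_s=H_0+sV$, maximized over $s\in[0,1]$. Put

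$$v_\nu=\gamma^{-50\nu-1}\big(\|V\|_\nu+J_{\nu'}\|V\|_3\big).$$

There is $c_0>0$, depending only on $\kappa$, a bound for $J_{9/4}$ and the constant of Lemma 2, with the following property. If

$$v_{9/2}+v_3\,v_{11/2}\le c_0\gamma,\tag{S13}$$

then $\mathcal U^\dagger(H_0+V)\mathcal U$ is $\gamma/2$-ordered for large $L$. Here $\mathcal U$ is a unitary that commutes with $\Theta$. It is generated in unit time by potentials $\mathcal I_s$ with $\|\mathcal I_s\|_\nu\le Cv_\nu$.

*Proof.* We use quasi-adiabatic continuation, following the strategy of Ref. [17]. Let $\Delta=\kappa\gamma/4$. Fix a real, even Schwartz function $\varphi$ with integral 1 and Fourier support in $(-1,1)$. With $\tau^s$ the evolution under $H_s$, define

$$\mathcal F_{s,x}=\int dt\,\Delta\,\varphi(\Delta t)\,\tau_t^s(V_x),\qquad\mathcal I_s=\int dt\,\Delta\,\varphi(\Delta t)\int_0^tdt'\,\tau^s_{t'}(V).$$

By Lemma 1, both have $\nu$-norm at most $Cv_\nu$. They satisfy $V+i[H_s,\mathcal I_s]=\sum_x\mathcal F_{s,x}$.

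Let $\partial_s\mathcal U_s=i\mathcal I_s\mathcal U_s$ with $\mathcal U_0=1$. Then

$$H_s':=\mathcal U_s^\dagger H_s\mathcal U_s=H_0+\sum_xW_{s,x},\qquad W_{s,x}=\int_0^sds'\,\mathcal U_{s'}^\dagger\mathcal F_{s',x}\mathcal U_{s'}.$$

Because $\varphi$ is even, $\mathcal F_{s,x}$ and $i\mathcal I_s$ commute with $\Theta$. So do $\mathcal U_s$ and $W_{s,x}$.

By (S9), $J_{9/4}(\mathcal I_s)\le Cv_{9/2}\le1$. For $\nu=13/4$ we also have $J_{\nu'}(\mathcal I_s)\le Cv_{11/2}$. A second use of Lemma 1 gives

$$\|W_{s,x}\|_{13/4}\le C(v_{9/2}+v_3v_{11/2})\le Cc_0\gamma .$$

Every higher norm of $W_{s,x}$ is bounded uniformly in $L$.

Let $[0,s_*]\subset[0,1]$ be the maximal interval on which the gap above the two lowest levels of $H_s$ is at least $\Delta$. On this interval, the Fourier support of $\varphi$ makes $\mathcal F_{s,x}$ commute with the projector on those two levels. So $\partial_sH_s'$ commutes with the corresponding projector of $H_s'$. That projector is therefore constant and equal to $\Pi$. It follows that $[W_{s,x},\Pi]=0$.

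By time reversal, $W_{s,x}$ has the same expectation $\varepsilon_s$ in $\Omega_+$ and in $\Omega_-$. Hence

$$W_{s,x}=\varepsilon_s+z_x+O_x,\qquad O_x\Omega_\pm=0,$$

where $z_x$ is the off-diagonal part of $\Pi W_{s,x}\Pi$. The operator $z_x$ conserves particle number. By (S12), all its norms are $O(L^{-\infty})$.

For small $c_0$, Lemma 2 gives $\sum_x|O_x|\le\frac\gamma2\mathbb F$. Thus $H_s'$ is $\gamma/2$-ordered on $[0,s_*]$. Its gap is at least $2\Delta-O(L^{-\infty})$, which exceeds $\Delta$. By continuity, $s_*=1$. ∎

## V. Dispersive bands and the many-body gap

This section proves part (a) of the theorem.

### A. Schrieffer–Wolff transformation

In this subsection all constants may depend on $\eta$. The dispersive bands have the analytic orthonormal eigenvectors

$$\big(|\sigma\rangle,\ \pm D^\dagger|\sigma\rangle/E\big)/\sqrt2 .\tag{S14}$$

Let $d$ annihilate upper-band particles and lower-band holes. Up to a constant, the kinetic energy is $K=\sum_kE(k)\,d_k^\dagger d_k\ge E_{\min}\mathcal N$, where $P_b=P_{\rm low}$. It commutes with all flat-band operators.

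Consider potentials that are polynomials in the fermions, with coefficients decaying faster than every power. This class is closed under $i[\cdot,\cdot]$. Normal ordering in $d$ splits each member as $V^{\rm f}+V^{\rm m}+V^{\rm o}$:

- $V^{\rm f}$ contains only flat-band operators.
- Each term of $V^{\rm m}$ contains both a $d^\dagger$ and a $d$. So $V^{\rm m}$ annihilates the states with $\mathcal N=0$, and $\pm V^{\rm m}\le C\mathcal N$ by the Cauchy–Schwarz inequality.
- Each term of $V^{\rm o}$ contains $d^\dagger$ or $d$, but not both.

On a term of $V^{\rm o}$, the map $[K,\cdot\,]$ multiplies the momentum kernel by $\pm[E(k_1)+\dots+E(k_j)]$ with $j\ge1$. This factor has a smooth inverse. Hence $i[K,T]=-V^{\rm o}$ has a solution $T$ in the same class. If $V$ is symmetric, $iT$ commutes with $\Theta$.

Solving this equation order by order [18] gives $T=\sum_{j=1}^{300}U^jT_j$ such that, up to a constant,

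$$e^{-iT}He^{iT}=K+\sum_{j=1}^{300}U^j(V_j^{\rm f}+V_j^{\rm m})+U^{301}V^{\rm rem}.\tag{S15}$$

All terms are symmetric potentials. By Taylor's formula and Lemma 1, each $\|V^{\rm rem}\|_\nu$ is bounded uniformly in $U\le1$ and $L$.

The term $V_1^{\rm f}$ is the interaction averaged over the filled lower bands. On a B or C site, (S2) shows that the on-site block of $P$ is $\frac12$ times the identity. That of $P_{\rm low}$ is therefore $\frac14$ times the identity. The A sites contribute only a constant. Thus, with $\bar n_{i\sigma}=c^\dagger(P|i\sigma\rangle)\,c(P|i\sigma\rangle)$ and up to constants,

$$V_1^{\rm f}=\sum_{i\in B,C}(\bar n_{i\uparrow}-\tfrac14)(\bar n_{i\downarrow}-\tfrac14)=\tfrac18\tilde F .$$

Here $\tilde F$ is (3) with $e_{i\sigma}$ replaced by $\sqrt2P|i\sigma\rangle$.

### B. Spin mixing in the flat bands

Apply Lemma 3 with $P_b=0$, $H_0=\mathbb F$, $\gamma=1$ and

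$$V=\tilde F-F+8\sum_{j=2}^{300}U^{j-1}V_j^{\rm f}.$$

The local terms of $\mathbb F$ and $\tilde F$ are products of at most four fields with kernels in $\mathcal S$. After telescoping, each term of $\tilde F-F$ has one kernel in $\mathcal S'$.

To bound $J_\nu$, expand in site monomials and use the weighted $\ell^1$ sums of (S3). To bound $\|V\|_\nu$, use $\|c(\phi)\|=\|\phi\|$ and the $\ell^2$ tails of (S3), which for $\mathcal S'$ are at most $C\eta\langle r\rangle^{-4}\langle\eta r\rangle^{-N}$. This gives

$$J_\nu\le C\eta^{-(\nu-4)_+}\quad(\nu\ne4),\qquad\|V\|_\nu\le C\eta^{1-(\nu-4)_+}.$$

The terms with $j\ge2$ are $O(U)$ at fixed $\eta$. For $U\le U_0(\eta)$, they do not affect these bounds at the finitely many $\nu$ needed. Therefore $J_{9/4}\le C$, and

$$v_3\le C\eta,\qquad v_{9/2}\le C\eta^{0.40},\qquad v_{11/2}\le C\eta^{-0.62}.$$

Since $P_b=0$, the constant $c_0$ does not depend on $\eta$. So (S13) holds for all small $\eta$, which fixes $\eta_0$.

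Call the resulting unitary $\mathcal U_{\rm f}$. It acts only on the flat bands, because $V$ does and $\mathcal N$ commutes with all flat-band operators. Restricting to $\mathcal N=0$ shows that $\mathcal U_{\rm f}^\dagger(F+V)\mathcal U_{\rm f}$ is $\frac12$-ordered on the flat-band Fock space.

### C. The remainder

Now take $P_b=P_{\rm low}$, and again allow constants to depend on $\eta$. For small $U$, the operator $K+\sum_jU^jV_j^{\rm m}$ is at least $\frac12E_{\min}\mathcal N$, and it annihilates the states with $\mathcal N=0$. Conjugation by $\mathcal U_{\rm f}$ preserves both properties. Hence

$$H_0=\mathcal U_{\rm f}^\dagger\Big[K+\sum_jU^jV_j^{\rm m}+\tfrac U8(F+V)\Big]\mathcal U_{\rm f}$$

is $U/16$-ordered. By Lemma 1, its norms are bounded uniformly in $U$.

Apply Lemma 3 with the perturbation $U^{301}\mathcal U_{\rm f}^\dagger V^{\rm rem}\mathcal U_{\rm f}$. For $3\le\nu\le11/2$ we have $v_\nu=O(U^{301-276})=O(U^{25})$. So (S13) holds for small $U$. Call the resulting unitary $\mathcal U_{\rm r}$.

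With $\mathcal U=e^{iT}\mathcal U_{\rm f}\,\mathcal U_{\rm r}$, the operator $\mathcal U^\dagger H\mathcal U$ is $U/32$-ordered. Choose phases so that $\Omega_-=\Theta\Omega_+$, and put $\Psi_\pm=\mathcal U\Omega_\pm$. The unitary $\mathcal U$ commutes with $\Theta$ and with the particle number, and $\Omega_\pm$ contain $3L^2$ particles. This proves (a) with $c=\kappa/64$. ∎

## VI. Magnetic order parameters

A unitary generated in unit time by potentials $\mathcal I_s$ changes an even observable $O$ by at most $C\sup_s\|\mathcal I_s\|_3\|O\|_3$ in norm. So $\mathcal U_{\rm f}$ changes on-site expectations by $O(\eta)$. At fixed $\eta$, the changes due to $e^{iT}$ and $\mathcal U_{\rm r}$ are $O(U)$ and $O(U^{25})$.

In $\Omega_+$, the one-body density matrix of a B or C site is ${\rm diag}(\frac34,\frac14)+O(\eta)$. For small $U$, this gives the B and C moments in (5).

By (S12), $L^{-2}\sum_iS^z_i$ compressed to the doublet is diagonal in $\Psi_\pm$ up to $O(L^{-\infty})$. Its diagonal entries are $\pm[\frac12+O(\eta)]$. This proves the long-range order in (b).

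For the A site, put $\Phi=\mathcal U_{\rm f}\Omega_+$. This state has $\mathcal N=0$, so its A moment vanishes exactly. Since $iT_1\Phi=-K^{-1}V_1^{\rm o}\Phi$,

$$\langle\Psi_+,S_A^z\Psi_+\rangle=-2U\,{\rm Re}\langle S_A^z\Phi,K^{-1}V_1^{\rm o}\Phi\rangle+O(U^2).$$

By (S14), the sum of $S_A^z$ over cells creates one dispersive particle-hole pair. The pair has spin matrix $\sigma_z/4$ and energy $2E(k)$.

In the matching matrix element of the interaction, two fields create this pair and the other two are averaged in $\Phi$. That matrix element is therefore exactly the one of the on-site potential $\mathsf v_i={\rm tr}\rho_i-\rho_i-\frac12$, where $\rho_i$ is the on-site one-body density matrix of $\Phi$.

We have $\mathsf v_A=0$ and $\mathsf v_{B},\mathsf v_C=-\sigma_z/4+O(\eta)$. By (S14), the interband block of $\mathsf v$ is $-D\mathsf vD^\dagger/(2E^2)$. Hence

$$\omega_+(S_A^z)=\frac U8\int\frac{{\rm tr}(\sigma_zD\mathsf vD^\dagger)}{E^3}+O(U^2)=-\frac U{16}\int\frac{|f|^2-\eta^2|g|^2}{E^3}+O(\eta U)+O(U^2).$$

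Because $E$ is comparable to $\varrho$, the last integral equals $\int|f|^{-1}+O(\eta)$. Decreasing $U_0(\eta)$ absorbs the $O(U^2)$ term. Time reversal gives the moments of $\omega_-$, which completes (b). ∎

## VII. Topological invariant

We use the following result of Ref. [19]. Consider a translation-invariant, number-conserving fermion Hamiltonian on $\mathbb Z^2$ with exponentially decaying terms. Let $\omega$ be a translation-invariant state such that, for some $\Delta>0$ and all local $O$,

$$\omega(O^\dagger[H,O])\ge\Delta\big(\omega(O^\dagger O)-|\omega(O)|^2\big).\tag{S16}$$

Then its Hall conductivity is well defined as a linear-response coefficient. Two such states, possibly of different Hamiltonians, have the same Hall conductivity if they are related by a locally generated automorphism. The generators must be translation invariant, conserve particle number, and decay faster than every power.

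By (a), $\Psi_+$ is a ground state up to $O(L^{-\infty})$, and $H$ has a gap $cU$ above the doublet. By (S12), $\langle\Psi_-,O\Psi_+\rangle\to0$ for local $O$; the odd part of $O$ does not contribute, by parity. Evaluating the energy of $O\Psi_+$ and letting $L\to\infty$ gives (S16) for $\omega_+$, with $\Delta=cU$. The same holds for $\omega_-$.

The local generators of the three factors of $\mathcal U$ are bounded in every $\nu$-norm, uniformly in $L$. By Duhamel's formula and Lemma 1, they are also uniformly Lipschitz in $s$. By the Arzelà–Ascoli theorem, they converge along a further subsequence to generators on $\mathbb Z^2$ of the required kind. The evolutions of local observables then converge too, again by Duhamel's formula and Lemma 1.

Thus $\omega_\pm$ is related by a locally generated automorphism to the free state that fills $P_{\rm low}+P_\pm$. That free state satisfies (S16) for the one-body Hamiltonian $1-2(P_{\rm low}+P_\pm)$, whose kernel decays exponentially. Its Hall conductivity is $e^2/h$ times its Chern number [20], which fixes our sign convention for $\mathcal C$.

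The lower bands have the global frame (S14), so their Chern number is zero. Proposition 1 now gives the Hall conductivity $\pm\mathcal Ce^2/h$, and (c) follows. ∎

Finally, consider the perturbation $\lambda UV'$ of the main text. It is included in the first-order term of (S15). At fixed $\eta$ and $V'$, it changes the potential $V$ of Sec. V B, and the first-order A moment divided by $U$, by $O(\lambda)$. All other steps are unchanged, so the theorem persists for small $|\lambda|$.
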